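\documentclass[12pt]{amsart}
\usepackage{amssymb, amstext, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
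\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\text{env}}}
\newcommand{\scp}{\times_{\alpha}^{\operatorname{is}} \bbZ^+}
\newcommand{\ol}{\overline}

\begin{document}

\title[Semicrossed products by endomorphisms]{Isometric semicrossed products by endomorphisms and their $\ca$-envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis and Katsoulis proved that $\cenv(\A \scp) \simeq \cenv(\A) \times_{\alpha} \bbZ$ for every completely isometric automorphism $\alpha$ of a unital operator algebra $\A$, and asked what happens for endomorphisms. We find the form that their formula takes for an arbitrary unital completely contractive endomorphism, and we determine exactly when it holds. The criterion is a norm identity for rows with two entries or, equivalently, a lifting property for extensions of representations.

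We give two applications. If $\A^*$ is semi-Dirichlet, we compute $\cenv(\A \scp)$ for every endomorphism $\alpha$. It is the Cuntz--Pimsner algebra of a completely positive map, and it is the expected crossed product when $\alpha$ extends to an injective $*$-endomorphism of $\cenv(\A)$. If $\A$ is the polydisc algebra in two or more variables and $\alpha$ is injective, then $\cenv(\A \scp)$ is exact only when $\alpha$ is an automorphism. In particular, the formula can fail even when $\alpha$ extends to a $*$-automorphism of $\cenv(\A)$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper is about the $\ca$-envelope of the isometric semicrossed product of an operator algebra $\A$ by an endomorphism $\alpha$ which need not be invertible. When $\A$ is a $\ca$-algebra this is the semicrossed product of Peters \cite{Pet}, and its envelope is known \cite{KatKr, Kak}. For general $\A$, Kakariadis and Katsoulis \cite[Theorem 2.6]{KK} showed that if $\alpha$ is a completely isometric automorphism, then the isometric and the relative semicrossed products coincide and
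\[
\cenv(\A \scp) \simeq \cenv(\A) \times_{\alpha} \bbZ .
\]
In \cite[Remark 2.7]{KK} they asked for the envelope when $\alpha$ is an endomorphism that extends to an injective $*$-endomorphism of $\cenv(\A)$. The natural candidate is $\fB \times_{\beta} \bbZ$, where $\fB$ is the direct limit of $\cenv(\A)$ along $\alpha$ and $\beta$ is the induced automorphism.

Davidson and Katsoulis confirmed this candidate for the disc algebra \cite{DKdisk}, and then for algebras with a strong form of commutant lifting and the Fuglede property \cite{DKdil}. Their results also cover the contractive semicrossed product, which we do not study here. The theorem for automorphisms was extended to actions of other abelian semigroups by Fuller \cite{Ful} and by Davidson, Fuller and Kakariadis \cite{DFK}. As far as we know, the literature contains neither a general criterion for endomorphisms nor a counterexample to the candidate.

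Our main result, Theorem \ref{main}, gives necessary and sufficient conditions for the conclusion of \cite[Theorem 2.6]{KK}. It applies to every unital operator algebra and every unital completely contractive endomorphism, with no assumption of injectivity, surjectivity or extendibility. One of the conditions is trivially satisfied by automorphisms, so the theorem of Kakariadis and Katsoulis is a special case. When $\A^*$ is semi-Dirichlet, and in particular for all Dirichlet algebras, we go further and compute the envelope whether or not these conditions hold (Theorem \ref{dirichlet}). For such algebras the candidate above is always correct (Corollary \ref{dircor}). For the polydisc algebras in two or more variables it is correct only for automorphisms: every other injective endomorphism gives an envelope which is not exact (Theorem \ref{polydisc}). We do not have an explicit description of these non-exact envelopes.

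Throughout, operator algebras are unital, and representations and endomorphisms are unital and completely contractive. Maps are applied to matrices entrywise.

\begin{defn}
An \textit{isometric covariant representation} of $(\A,\alpha)$ consists of a representation $\pi$ of $\A$ and an isometry $V$ with $\pi(A)V = V\pi(\alpha(A))$, $A \in \A$. The \textit{isometric semicrossed product} $\A \scp$ \cite{KK} is the completion of the polynomials $F=\sum_{m \geq 0} \fV^m A_m$ in the matrix norms
\[
\|F\| = \sup_{(\pi, V)} \Big\| \sum_m V^m \pi(A_m) \Big\|, \qquad A_m \in M_d(\A).
\]
\end{defn}

An isomorphism is \textit{canonical} if it fixes $\A$ and matches the distinguished isometries. A \textit{$\ca$-cover} of $\A$ is a $\ca$-algebra $\C$ generated by a completely isometric copy of $\A$. A closed ideal of $\C$ is a \textit{boundary ideal} if its quotient map is completely isometric on $\A$. The largest one is the \v{S}ilov ideal $\J_{\A}$, and $\C/\J_{\A} = \cenv(\A)$.

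We need a wider version of the relative semicrossed product of \cite{KK}. Let $\Phi$ be a unital completely positive map on a unital $\ca$-algebra $\C$, and let $\X = \X_{\Phi}$ be its GNS correspondence \cite{Pas}. Thus $\X$ is the closed span of $\C \xi \C$ for a vector $\xi$ with $\langle \xi \mid X\xi \rangle = \Phi(X)$, $X \in \C$. Write $\T_{\X}$ for its Toeplitz algebra, $\T_{\X}^+$ for its tensor algebra \cite{MS}, and $\O(\C,\Phi)$ for its Cuntz--Pimsner algebra in the sense of Katsura \cite{Ka}. (These last algebras are studied in \cite{Kw} as crossed products by completely positive maps.) In $\T_{\X}$ the element $\xi$ is an isometry and $\xi^* X \xi = \Phi(X)$. Moreover $\T_{\X}$ is universal for this relation: if $\theta$ is a $*$-representation of $\C$ and $V^*\theta(X)V = \theta(\Phi(X))$, then $X\xi Y \mapsto \theta(X)V\theta(Y)$ defines a Toeplitz representation of $\X$.

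\begin{defn} \label{rel}
A \textit{positive cover} of $(\A,\alpha)$ is a $\ca$-cover $\C$ of $\A$ together with a unital completely positive map $\Phi : \C \to \C$ such that
\[
\Phi(A^*B) = \alpha(A)^*\alpha(B), \qquad A, B \in \A .
\]
The closed subalgebra of $\T_{\X}^+$ generated by $\A$ and $\xi$ is denoted by $\A \times_{\C,\Phi} \bbZ^+$.
\end{defn}

Expanding the inner product of $A\xi - \xi\alpha(A)$ with itself gives $A\xi = \xi\alpha(A)$. Hence the norm of $\A \times_{\C,\Phi} \bbZ^+$ is dominated by that of $\A \scp$. If $\Phi$ is a $*$-endomorphism, we denote it by $\alpha$ as well. In that case $\T_{\X}^+$ is Peters' algebra $\C \times_{\alpha} \bbZ^+$, and $\A \times_{\C,\alpha} \bbZ^+$ is a \textit{relative semicrossed product} in the sense of \cite{KK}. If $\alpha$ is also injective on $\C$, then
\begin{equation} \label{crossed}
\O(\C,\alpha) \simeq \fB \times_{\beta} \bbZ, \qquad (\fB, \beta) = \varinjlim\, (\C,\alpha),
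\end{equation}
since both sides are the $\ca$-envelope of $\C \times_{\alpha} \bbZ^+$, by \cite[Theorem 3.7]{KatKr} and \cite[Theorem 2.5]{KK}.

We use the following facts about a correspondence $\X$ over $\C$.
\begin{itemize}
\item[(C1)] If $\theta$ is a faithful $*$-representation of $\C$ on $\H$, then the Fock representation of $\T_{\X}$ on $\bigoplus_{k \geq 0} \X^{\otimes k} \otimes_{\theta} \H$ is faithful \cite{FR, Ka}.
\item[(C2)] The quotient map from $\T_{\X}$ onto the Cuntz--Pimsner algebra is completely isometric on $\T_{\X}^+$ \cite[Theorem 3.7]{KatKr}.
\item[(C3)] A non-zero gauge invariant ideal of the Cuntz--Pimsner algebra meets $\C$ non-trivially \cite[Theorem 6.4]{Ka}.
\item[(C4)] Let $\rho$ be a $*$-representation of $\C$ on $\K$ and let $T : \X \otimes_{\rho} \K \to \K$ be a contraction intertwining the actions of $\C$. Then $\rho$ extends to a completely contractive representation of $\T_{\X}^+$ in which $\eta \in \X$ acts by $k \mapsto T(\eta \otimes k)$ \cite[Lemma 3.5 and Theorem 3.10]{MS}.
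\end{itemize}

Finally, let $\pi$ and $\rho$ be representations of $\A$ on $\H \subseteq \K$ respectively. We call $\rho$ a \textit{dilation} of $\pi$ if $\pi(A) = P_{\H}\rho(A)|_{\H}$, and an \textit{extension} if $\pi(A) = \rho(A)|_{\H}$, for all $A \in \A$. Every representation dilates to a $*$-representation of $\cenv(\A)$ \cite{Arv2}.

\section{The isometric semicrossed product and its $\ca$-envelope}

Our first task is to find the formula that replaces $\cenv(\A) \times_{\alpha} \bbZ$. The following lemma adapts the gauge invariance argument of \cite[Theorem 2.5]{KK}.

\begin{lem} \label{gauge}
Let $(\C,\Phi)$ be a positive cover of $(\A,\alpha)$ which has no non-zero $\Phi$-invariant boundary ideal. Then $\cenv(\A \times_{\C,\Phi} \bbZ^+) \simeq \O(\C,\Phi)$ canonically.
\end{lem}

\begin{proof}
By (C2), $\O(\C,\Phi)$ is a $\ca$-cover of $\A \times_{\C,\Phi} \bbZ^+$. The gauge action preserves this subalgebra, and hence its \v{S}ilov ideal $\J$. Now $\J \cap \C$ is a boundary ideal for $\A$, and it is $\Phi$-invariant because $\Phi(X) = \xi^* X \xi$. Therefore $\J \cap \C = 0$, and $\J = 0$ by (C3).
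\end{proof}

For any endomorphism $\alpha$, let $\C_{\alpha}$ be the $\ca$-subalgebra of $\ell^{\infty}(\bbZ^+, \cenv(\A))$ generated by the sequences
\[
(A, \alpha(A), \alpha^2(A), \dots), \qquad A \in \A .
\]
This is a $\ca$-cover of $\A$, and the backward shift is a $*$-endomorphism of $\C_{\alpha}$ extending $\alpha$. If $\alpha$ extends to a $*$-endomorphism of $\cenv(\A)$, then $X \mapsto (X, \alpha(X), \dots)$ identifies $\cenv(\A)$ with $\C_{\alpha}$.

Given a polynomial $F = \sum_m \fV^m A_m$ with matrix coefficients, put $A_m = 0$ for $m<0$ and define
\[
F_N = \big[ \alpha^k(A_{j-k}) \big]_{j,k=0}^N , \qquad \|F\|_r = \sup_N \|F_N\| .
\]
The next result removes the injectivity and \v{S}ilov ideal hypotheses from \cite[Proposition 2.3 and Theorem 2.5]{KK}.

\begin{prop} \label{relative}
Let $\alpha$ be an endomorphism of $\A$. In every relative semicrossed product for $(\A,\alpha)$ the norm of $F$ is $\|F\|_r$, and the $\ca$-envelope is canonically $\O(\C_{\alpha},\alpha)$. If $\alpha$ is completely isometric, then it is injective on $\C_{\alpha}$, so that $\O(\C_{\alpha},\alpha)$ is a crossed product as in \eqref{crossed}.
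\end{prop}

\begin{proof}
Let $\alpha$ extend to a $*$-endomorphism of a cover $\C \subseteq \B(\H)$. The Fock representation acts on $\H \otimes \ell^2(\bbZ^+)$. It sends $X \in \C$ to $\diag(X, \alpha(X), \dots)$ and $\xi$ to the unilateral shift. The finite sections of the image of $F$ are the matrices $F_N$. These have entries in $\A$, so by (C1) the norm of $F$ is $\|F\|_r$, independently of $\C$.

The \v{S}ilov ideal of $\C_{\alpha}$ consists of the sequences in $\C_{\alpha}$ whose initial entry is zero. A shift invariant ideal contained in it must be zero, so Lemma \ref{gauge} applies. If $\alpha$ is completely isometric on $\A$, then its kernel in $\C_{\alpha}$ is an invariant boundary ideal and therefore vanishes.
\end{proof}

It remains to decide when $\|F\| = \|F\|_r$. In an isometric covariant representation the range of $V$ is invariant for $\A$, whereas in a relative semicrossed product it is reducing. The following property is what allows one to pass from the first situation to the second.

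\begin{defn} \label{lifts}
We say that $\alpha$ \textit{lifts extensions} if the following holds. Whenever $\pi$ is a representation of $\A$ on $\H$ and $\pi'$ is an extension of $\pi\alpha$ on $\H' \supseteq \H$, there exist an extension $\sigma$ of $\pi$ on $\K \supseteq \H$, a representation $\tau$ on a (possibly zero) space $\L$, and an isometry $R : \H' \to \K \oplus \L$ fixing each vector of $\H$, such that
\[
\pi'(A) = R^* \big( \sigma(\alpha(A)) \oplus \tau(A) \big) R, \qquad A \in \A .
\]
\end{defn}

Two constructions will be used repeatedly. First, $\pi$ and $\pi'$ as above determine an isometric covariant representation on $\H \oplus \H' \oplus \H' \oplus \cdots$, namely
\begin{equation} \label{pair}
\widetilde{\pi} = \pi \oplus \pi' \oplus \pi'\alpha \oplus \pi'\alpha^2 \oplus \cdots, \qquad
V(h, h_1, h_2, \dots) = (0, h, h_1, \dots).
\end{equation}
The second is Sarason's \cite{Sar}.

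\begin{lem} \label{sarason}
Let $\rho$ on $\K$ be a dilation of $\pi$ on $\H$, and let $\N$ be the closed span of the vectors $\rho(B)h - \pi(B)h$, $B \in \A$, $h \in \H$. Then $\N$ is invariant for $\rho(\A)$, and the compression of $\rho$ to $\K \ominus \N$ is an extension of $\pi$.
\end{lem}

\begin{proof}
Put $\delta(B) = \rho(B)|_{\H} - \pi(B)$. Invariance follows from the identity $\rho(A)\delta(B) = \delta(AB) - \delta(A)\pi(B)$. Since $\N \perp \H$, the projection of $\rho(B)h$ onto $\K \ominus \N$ is $\pi(B)h$.
\end{proof}

The next two propositions contain the substance of the main theorem.

\begin{prop} \label{rows}
Assume that, for all $d$ and all $A, B \in M_d(\A)$,
\begin{equation} \label{rowid}
\big\| [\, A \ \ \fV B \,] \big\| = \max \big\{ \|A\|, \ \big\| [\, \alpha(A) \ \ B \,] \big\| \big\}
\end{equation}
in $\A \scp$. Then $\alpha$ lifts extensions.
\end{prop}

\begin{proof}
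Let $\pi$ and $\pi'$ be as in Definition \ref{lifts}, and let $J : \H \to \H'$ be the inclusion. Put $\C = \cenv(\A)$ and
\[
\lambda(A,B) = \begin{bmatrix} \alpha(A) & B \\ 0 & 0 \end{bmatrix} \oplus A \ \in \ M_2(\C) \oplus \C, \qquad A, B \in \A .
\]
The row $[\, \pi'(A) \ \ J\pi(B) \,]$ is a corner of the image of $[\, A \ \ \fV B \,]$ under \eqref{pair}. Hence, by \eqref{rowid}, the map
\[
\lambda(A,B) \longmapsto [\, \pi'(A) \ \ J\pi(B) \,] \in \B(\H' \oplus \H, \H')
\]
is completely contractive. By the extension and factorization theorems for completely contractive maps \cite[Theorems 8.2 and 8.4]{Pau}, there are a unital $*$-representation $\Pi$ of $M_2(\C) \oplus \C$ and contractions $R, S', S$ such that
\[
R^* \Pi(\lambda(A,B)) S' = \pi'(A), \qquad R^* \Pi(\lambda(A,B)) S = J\pi(B).
\]
We may assume that $\Pi$ acts on $\K' \oplus \K' \oplus \L$ by $\Pi([X_{ij}] \oplus X) = [\rho(X_{ij})] \oplus \tau(X)$, where $\rho$ and $\tau$ are $*$-representations of $\C$.

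The operator $E = \Pi(\lambda(I,0))$ is the projection onto $\K' \oplus 0 \oplus \L$, and $W = \Pi(\lambda(0,I))$ is the partial isometry from the second summand onto the first. We have $R^*(ES') = I$ and $(RJ)^*(WS) = I$. Two contractions $T_1, T_2$ with $T_1^*T_2 = I$ are equal and isometric. Thus
\[
R = ES', \qquad RJ = WS,
\]
and $R$ is an isometry. Use $R$ to identify $\H'$ with a subspace of $\K' \oplus 0 \oplus \L \equiv \K' \oplus \L$. Then $\H \subseteq \K'$. Since $\Pi(\lambda(A,0)) = \Pi(\lambda(A,0))E$ and $\Pi(\lambda(0,B)) = (\rho(B) \oplus 0 \oplus 0)W$, we obtain
\begin{align}
\pi'(A) &= P_{\H'} \big( \rho(\alpha(A)) \oplus \tau(A) \big)|_{\H'}, \label{first} \\
\pi(B)h &= P_{\H'} \rho(B)h, \qquad h \in \H . \label{second}
\end{align}
By \eqref{second}, $\rho$ dilates $\pi$ and the space $\N$ of Lemma \ref{sarason} is orthogonal to all of $\H'$. Let $\sigma$ be the compression of $\rho|_{\A}$ to $\K = \K' \ominus \N$. Then $\sigma$ extends $\pi$ and $\H' \subseteq \K \oplus \L$, so \eqref{first} remains true with $\sigma$ in place of $\rho$.
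\end{proof}

\begin{prop} \label{chains}
If $\alpha$ lifts extensions, then $\|F\| = \|F\|_r$ for every polynomial $F$ with matrix coefficients.
\end{prop}

\begin{proof}
Call representations $\pi_0, \dots, \pi_N$ on $\H_0 \subseteq \dots \subseteq \H_N$ a \textit{chain} if $\pi_{k+1}$ extends $\pi_k\alpha$ for each $k<N$.

\medskip
\noindent\textbf{Claim:} \textit{For every chain there are representations $\sigma_i$ on $\K_i$, $0 \leq i \leq N$, and an isometric embedding $\H_N \subseteq \K_0 \oplus \dots \oplus \K_N$, such that $\H_k \subseteq \K_0 \oplus \dots \oplus \K_k$, the representation $\sigma_0$ extends $\pi_0$, and}
\begin{equation} \label{chaineq}
P_{\H_N} \widetilde{\sigma}_k(A) h = \pi_k(A)h, \qquad h \in \H_k, \ A \in \A, \ 0 \leq k \leq N,
\end{equation}
\textit{where $\widetilde{\sigma}_k = \sigma_0\alpha^k \oplus \sigma_1\alpha^{k-1} \oplus \dots \oplus \sigma_k$.}
\medskip

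For $N=0$ take $\sigma_0 = \pi_0$. For $N \geq 1$, apply the inductive hypothesis to the chain $\pi_1, \dots, \pi_N$. Denote the resulting representations by $\theta, \sigma_2, \dots, \sigma_N$ and their spaces by $\M, \K_2, \dots, \K_N$. Since $\theta$ extends $\pi_1$, it extends $\pi_0\alpha$. Definition \ref{lifts} provides an extension $\sigma_0$ of $\pi_0$ on $\K_0$, a representation $\sigma_1$ on $\K_1$, and an embedding $\M \subseteq \K_0 \oplus \K_1$ fixing $\H_0$, for which $\sigma_0\alpha \oplus \sigma_1$ dilates $\theta$. Equation \eqref{chaineq} is clear for $k=0$. For $k \geq 1$, the compression of $\widetilde{\sigma}_k$ to $\M \oplus \K_2 \oplus \dots \oplus \K_k$ is
\[
\theta\alpha^{k-1} \oplus \sigma_2\alpha^{k-2} \oplus \dots \oplus \sigma_k .
\]
Since $\H_N \subseteq \M \oplus \K_2 \oplus \dots \oplus \K_N$, equation \eqref{chaineq} follows from the inductive hypothesis. This proves the Claim.

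Now let $(\pi, V)$ be an isometric covariant representation on $\H$ and let $F = \sum_m \fV^m A_m$. The norm of a block Toeplitz operator is the supremum norm of its symbol, so
\[
\Big\| \sum_m V^m\pi(A_m) \Big\| \leq \sup_N \|T_N\|, \qquad T_N = \big[ V^{j-k}\pi(A_{j-k}) \big]_{j,k=0}^N ,
\]
where the entries with $j<k$ are zero. Fix $N$ and put
\[
\H_k = V^{N-k}\H, \qquad \pi_k(A) V^{N-k}h = V^{N-k}\pi(A)h .
\]
By covariance this is a chain. The unitary $\bigoplus_k V^{N-k}$ from $\H^{(N+1)}$ onto $\bigoplus_k \H_k$ carries $T_N$ to $[\pi_k(A_{j-k})]_{j,k}$, where $\H_k \subseteq \H_j$ for $k \leq j$. By \eqref{chaineq}, this matrix is a compression of $[\widetilde{\sigma}_k(A_{j-k})]_{j,k}$. After collecting the copies of each $\K_i$, the latter becomes $\bigoplus_{i=0}^N \sigma_i(F_{N-i})$. Hence $\|T_N\| \leq \|F\|_r$, and so $\|F\| \leq \|F\|_r$. The reverse inequality always holds.
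\end{proof}

\begin{thm} \label{main}
Let $\A$ be a unital operator algebra and $\alpha$ a unital completely contractive endomorphism of $\A$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cenv(\A \scp) \simeq \O(\C_{\alpha},\alpha)$ canonically.
\item[(ii)] $\A \scp$ is canonically completely isometrically isomorphic to one, and hence to every, relative semicrossed product.
\item[(iii)] The projection $\fV\fV^*$ commutes with $\A$ in $\cenv(\A \scp)$.
\item[(iv)] The row identity \eqref{rowid} holds for all square matrices $A, B$ of the same size over $\A$.
\item[(v)] $\alpha$ lifts extensions.
\end{itemize}
If $\alpha$ extends to an injective $*$-endomorphism of $\cenv(\A)$, then {\upshape (i)} reads
\[
\cenv(\A \scp) \simeq \fB \times_{\beta} \bbZ, \qquad (\fB,\beta) = \varinjlim\, (\cenv(\A), \alpha).
\]
\end{thm}

\begin{proof}
Proposition \ref{relative} shows that (ii) implies (i). In $\O(\C_{\alpha},\alpha)$ we have $X\xi = \xi\alpha(X)$ for all $X \in \C_{\alpha}$. Hence $X\xi\xi^* = \xi\alpha(X)\xi^* = \xi\xi^*X$, and (i) implies (iii).

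Assume (iii) and let $\C = \ca(\A) \subseteq \cenv(\A \scp)$. The element $\fV$ is an isometry in the cover given by the universal covariant representation, and hence in the envelope. Since $\fV\fV^*$ commutes with $\C$, the map $X \mapsto \fV^*X\fV$ is multiplicative on $\C$. It agrees with $\alpha$ on $\A$, so it is a $*$-endomorphism of $\C$. The universal property of the associated Toeplitz algebra and Proposition \ref{relative} give $\|F\| \leq \|F\|_r$, which is (ii).

Assume (ii) and let $G$ be the image of $[\, A \ \ \fV B \,]$ in the Fock representation of a relative semicrossed product. Then $GG^*$ is diagonal, with entries $AA^*$ and
\[
\alpha^{k}\big( \alpha(A)\alpha(A)^* + BB^* \big), \qquad k \geq 0 .
\]
This gives (iv). Propositions \ref{rows} and \ref{chains} show that (iv) implies (v) and that (v) implies (ii). The last assertion follows from \eqref{crossed}.
\end{proof}

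If $\alpha$ is a completely isometric automorphism, then (v) holds with $\sigma = \pi'\alpha^{-1}$ and $\L = 0$, and we recover \cite[Theorem 2.6]{KK}. Conditions (v) and (iv) are also easy to verify in the following two non-invertible situations.

\begin{cor} \label{easy}
The conditions of Theorem \ref{main} hold in each of these cases.
\begin{itemize}
\item[(a)] $\alpha$ is a complete quotient map of $\A$ onto $\A$ whose kernel has a contractive approximate identity.
\item[(b)] $\alpha$ extends to a $*$-endomorphism of a cover $\C$, and for every $d$ each positive invertible element of $M_d(\C)$ has the form $CC^*$ with $C, C^{-1} \in M_d(\A)$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Let $\pi'$ extend $\pi\alpha$, and let $Q$ be a weak operator cluster point of the image under $\pi'$ of the approximate identity. Then $Q$ is an orthogonal projection commuting with $\pi'(\A)$, and $Q\H = 0$. On $\K = (I-Q)\H'$ the representation $\pi'$ annihilates $\ker\alpha$, so it has the form $\sigma\alpha$ for a representation $\sigma$. Since $\alpha$ is onto, $\sigma$ extends $\pi$. Thus (v) holds with $\tau = \pi'|_{Q\H'}$.

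(b) The right side of \eqref{rowid} is the relative norm of the row, so only the inequality $\leq$ needs proof. Suppose that the right side is less than $1$, and write $I - AA^* = CC^*$. Then $BB^* \leq \alpha(C)\alpha(C)^*$, so $D = \alpha(C^{-1})B$ is a contraction. Hence $[\, A \ \ \fV B \,] = [\, A \ \ C \,] \diag(I, \fV D)$ is a contraction.
\end{proof}

The factorization required in (b) holds for $H^{\infty} \subseteq L^{\infty}$ and, more generally, for finite maximal subdiagonal algebras \cite{Arv1}.

\begin{rem} \label{tensor}
The conditions can fail for tensor algebras. Let $\A_2$ be the non-commutative disc algebra, with generators $S_1, S_2$, and let $\fU = M_2 \otimes \fU$ be the CAR algebra. On $\A = \A_2 \otimes_{\min} \fU$ let $\alpha = \id \otimes \gamma$, where $\gamma(D) = I_2 \otimes D$. This extends to an injective $*$-endomorphism of $\cenv(\A) = \O_2 \otimes \fU$.

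Represent $\fU$ on $\G$. Let $\pi$ act on $\bbC^2 \otimes \G$ by $\pi(S_i) = 0$ and by the natural action of $M_2 \otimes \fU$. Complete the basis $e_1, e_2$ of $\bbC^2$ to an orthonormal basis $e_1, e_2, f_1, f_2$ of $\bbC^4$. Then $\pi'(S_i) = e_if_i^* \otimes I$ and $\pi'(D) = I_4 \otimes D$ define an extension of $\pi\alpha$ on $\bbC^4 \otimes \G$. Suppose that $\sigma$, $\tau$ and $R$ are as in Definition \ref{lifts}, and fix a unit vector $k \in \G$. Since $\pi'(S_i)$ preserves the norm of $f_i \otimes k$, the contraction $\sigma(S_i) \oplus \tau(S_i)$ maps $R(f_i \otimes k)$ to $e_i \otimes k$. Thus $e_i \otimes k = \sigma(S_i)k_i$ with $\|k_i\| \leq 1$. If $u \in M_2$ is the flip, then
\[
\sigma(S_1)k_1 + \sigma(S_2)\sigma(u)k_2 = 2\, e_1 \otimes k .
\]
This is impossible, because $[\, \sigma(S_1) \ \ \sigma(S_2) \,]$ is a contraction.
\end{rem}

\section{An application to semi-Dirichlet algebras}

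In this section we compute the envelope for every endomorphism, including those that fail the conditions of Theorem \ref{main}, under the standing assumption that
\[
\A\A^* \subseteq \fS \equiv \ol{\A + \A^*} \quad \text{in } \cenv(\A).
\]
In the terminology of \cite{DKdil}, $\A^*$ is \textit{semi-Dirichlet}. This class contains all Dirichlet algebras, i.e., those with $\fS = \cenv(\A)$, as well as the adjoints of unital tensor algebras.

A unital complete contraction on $\A$ extends uniquely to a completely positive map on $\fS$ \cite[Proposition 3.5]{Pau}, which we denote by the same symbol. In particular $\alpha$ acts on $\fS$, and $\fS$ embeds completely isometrically in every $\ca$-cover of $\A$. Call a representation $\pi$ \textit{coisometric} if
\[
\pi(A)\pi(B)^* = \pi(AB^*), \qquad A, B \in \A .
\]
Let $\fD$ be the $\ca$-algebra generated by the universal coisometric representation. The inclusion $\A \subseteq \cenv(\A)$ is coisometric, so $\fD$ is a $\ca$-cover. The product $AB^*$ is the same element of $\fS$ whether it is computed in $\fD$ or in $\cenv(\A)$.

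Up to taking adjoints, $\fD$ is the maximal semi-Dirichlet cover of Humeniuk, Katsoulis and Ramsey \cite{HKR}. Parts (a) and (b) below belong to the dilation theory of \cite[Section 4]{DKdil}, and the use of the products $A^*B$ follows Agler \cite{Ag}.

\begin{lem} \label{model}
\begin{itemize}
\item[(a)] Every representation of $\A$ has a coisometric extension.
\item[(b)] If a $*$-representation $\rho$ of $\cenv(\A)$ dilates a coisometric representation $\pi$ on $\H$, then $\rho(A)^*|_{\H} = \pi(A)^*$ for all $A \in \A$.
\item[(c)] $\fD$ is the closed linear span of $\A^*\A$.
\item[(d)] For every endomorphism $\alpha$ there is a unique map $\Phi$ for which $(\fD,\Phi)$ is a positive cover of $(\A,\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Dilate the representation to a $*$-representation $\rho$ of $\cenv(\A)$, and let $\sigma$ be the extension given by Lemma \ref{sarason}. Its space is invariant for $\rho(\A)^*$. Hence $\sigma(A)\sigma(B)^*$ is the compression of $\rho(AB^*)$, which is $\sigma(AB^*)$.

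(b) For $h \in \H$ we have $P_{\H}\rho(A)^*h = \pi(A)^*h$, while
\[
\|\rho(A)^*h\|^2 = \langle \pi(AA^*)h, h \rangle = \|\pi(A)^*h\|^2 .
\]

(c) The closed span is selfadjoint and contains $\A$. It is an algebra because $\A^*\A\A^*\A \subseteq \A^*\fS\A$.

(d) Let $\fD \subseteq \B(\H)$ and regard $\alpha$ as a representation on $\H$. By (a), it has an extension which is the restriction of a $*$-representation $\rho$ of $\fD$. The map $\Phi = P_{\H}\rho(\cdot)|_{\H}$ satisfies $\Phi(A^*B) = \alpha(A)^*\alpha(B)$. By (c), it takes values in $\fD$ and is unique.
\end{proof}

Note that $\Phi$ agrees with $\alpha$ on $\fS$. Let $\I$ be the largest $\Phi$-invariant closed ideal of $\fD$ contained in the \v{S}ilov ideal $\J_{\A}$, namely the closed sum of all such ideals. Let $\dot{\Phi}$ be the induced map on $\fD/\I$. Then $(\fD/\I, \dot{\Phi})$ is again a positive cover.

\begin{thm} \label{dirichlet}
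Let $\A$ be a unital operator algebra such that $\A^*$ is semi-Dirichlet, and let $\alpha$ be any unital completely contractive endomorphism of $\A$. Then, canonically,
\[
\A \scp \simeq \A \times_{\fD,\Phi} \bbZ^+ \simeq \A \times_{\fD/\I,\dot{\Phi}} \bbZ^+
\]
and
\[
\cenv(\A \scp) \simeq \O(\fD/\I, \dot{\Phi}).
\]
\end{thm}

\begin{proof}
Write $\|F\|_{\Phi}$ and $\|F\|_{\dot{\Phi}}$ for the norms coming from the two positive covers, and put $\X = \X_{\Phi}$. We know that $\|F\|_{\dot{\Phi}} \leq \|F\|$.

We show first that $\|F\| \leq \|F\|_{\Phi}$. Let $(\pi,V)$ be an isometric covariant representation on $\H$. By Lemma \ref{model}(a) there is a $*$-representation $\rho$ of $\fD$ on $\K \supseteq \H$ whose restriction to $\A$ extends $\pi$. For $h, h' \in \H$,
\[
\langle \rho(X)Vh, Vh' \rangle = \langle \rho(\Phi(X))h, h' \rangle, \qquad X \in \fD .
\]
Indeed, for $X = A^*B$ both sides equal $\langle \pi(\alpha(B))h, \pi(\alpha(A))h' \rangle$, and Lemma \ref{model}(c) applies. Therefore
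\[
T(X\xi \otimes h) = \rho(X)Vh, \qquad X \in \fD, \ h \in \H,
\]
defines an isometry on a subspace of $\X \otimes_{\rho} \K$ which reduces the action of $\fD$. Extend $T$ by zero on the complement. By (C4) we obtain a representation of $\T_{\X}^+$ on $\K$. In it $\H$ is invariant for $\A$ and $\xi$, and their restrictions to $\H$ are $\pi$ and $V$. This proves the inequality.

Next we show that $\|F\|_{\Phi} \leq \|F\|_{\dot{\Phi}}$. Let $\theta_0$ be a faithful $*$-representation of $\fD$ on $\H_0$. Dilate $\theta_0|_{\A}$ to a $*$-representation $\rho_0$ of $\cenv(\A)$ on $\K_0$, and regard $\rho_0$ as a representation of $\fD$. Inductively, let $\theta_{k+1}$ and $\rho_{k+1}$ be the actions of $\fD$ on
\[
\H_{k+1} = \X \otimes_{\theta_k} \H_k \quad \text{and} \quad \K_{k+1} = \X \otimes_{\rho_k} \K_k .
\]
The two Fock representations act on $\bigoplus_k \H_k$ and $\bigoplus_k \K_k$. Let $V$ and $W$ be the respective images of $\xi$.

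We construct isometries $R_k : \H_k \to \K_k$ such that
\begin{equation} \label{inter}
R_k\theta_k(A^*) = \rho_k(A^*)R_k, \qquad A \in \A .
\end{equation}
By Lemma \ref{model}(b) we may take $R_0$ to be the inclusion. Given $R_k$, equation \eqref{inter} implies that $R_k^*\rho_k(Y)R_k = \theta_k(Y)$ for all $Y \in \fS$. Since $A^*B\xi = A^*\xi\alpha(B)$, Lemma \ref{model}(c) shows that the vectors $A^*\xi \otimes h$ span a dense subspace of $\H_{k+1}$. Their inner products are
\[
\langle A^*\xi \otimes h, \, B^*\xi \otimes h' \rangle = \langle \theta_k(\Phi(BA^*))h, h' \rangle ,
\]
and $\Phi(BA^*) \in \fS$. Hence $R_{k+1}(A^*\xi \otimes h) = A^*\xi \otimes R_kh$ defines an isometry, which satisfies \eqref{inter}. Furthermore $V^*(A^*\xi \otimes h) = \theta_k(\alpha(A)^*)h$, and similarly for $W$. Thus $R = \bigoplus_k R_k$ also satisfies $RV^* = W^*R$. It follows that $R$ intertwines the adjoints of the two images of $F$. By (C1), $\|F\|_{\Phi}$ is at most the norm of the image of $F$ on $\bigoplus_k \K_k$.

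The representation $\rho_0$ annihilates $\I$. If $\rho_k$ does, then so does $\rho_{k+1}$, because
\[
\|ZX\xi \otimes h\|^2 = \langle \rho_k(\Phi(X^*Z^*ZX))h, h \rangle = 0, \qquad Z \in \I, \ X \in \fD .
\]
So $\rho = \bigoplus_k \rho_k$ is a representation of $\fD/\I$ with $W^*\rho(X)W = \rho(\dot{\Phi}(X))$. By universality, the image of $F$ on $\bigoplus_k \K_k$ has norm at most $\|F\|_{\dot{\Phi}}$. Hence the three norms agree.

Finally, the preimage in $\fD$ of a $\dot{\Phi}$-invariant boundary ideal is a $\Phi$-invariant boundary ideal, and so it lies in $\I$. Lemma \ref{gauge} now identifies the envelope.
\end{proof}

For these algebras the criterion of Theorem \ref{main} becomes an algebraic identity.

\begin{cor} \label{dircor}
Let $\A^*$ be semi-Dirichlet. An endomorphism $\alpha$ of $\A$ satisfies the conditions of Theorem \ref{main} if and only if
\begin{equation} \label{mult}
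\alpha(AB^*) = \alpha(A)\alpha(B)^* \quad \text{in } \cenv(\A), \qquad A, B \in \A .
\end{equation}
In particular, if $\alpha$ extends to an injective $*$-endomorphism of $\cenv(\A)$, then $\cenv(\A \scp) \simeq \fB \times_{\beta} \bbZ$.
\end{cor}

\begin{proof}
If \eqref{mult} holds, then $\alpha : \A \to \fD$ is coisometric, so it extends to a $*$-endomorphism of $\fD$. By uniqueness this is $\Phi$, and Theorem \ref{dirichlet} gives condition (ii). Conversely, condition (iii) shows that $\dot{\Phi}(X) = \xi^*X\xi$ is multiplicative. Then \eqref{mult} holds in $\fD/\I$, and hence in its quotient $\cenv(\A)$.
\end{proof}

\section{An application to the polydisc algebras}

We now let $\A = A(\bbD^n)$ with $n \geq 2$, so that $\cenv(\A) = \mathrm{C}(\bbT^n)$. Every endomorphism has the form $\alpha(f) = f \circ \phi$, where $\phi : \ol{\bbD}^n \to \ol{\bbD}^n$ has coordinates $\alpha(z_i) \in \A$. We assume that $\phi(\bbD^n) \subseteq \bbD^n$. By the maximum principle this is automatic when $\alpha$ is injective.

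To detect non-exactness we use the exactness constant $\ex(E)$ of a finite dimensional operator space $E$. This is the infimum of the completely bounded distances from $E$ to subspaces of matrix algebras, and it equals $1$ whenever $E$ lies in an exact $\ca$-algebra. Let $U_1, U_2$ be the generators of the full group $\ca$-algebra $\ca(\mathbb{F}_2) \subseteq \B(\G)$. The space $E = \operatorname{span}\{I, U_1, U_2\}$ is $\ell^1_3$ with its maximal operator space structure, and Pisier showed that $\ex(E) \geq 3/(2\sqrt{2}) > 1$. See \cite{Pis1, Pis2} for these facts.

\begin{lem} \label{nonexact}
Let $\fE$ be a unital $\ca$-algebra. Suppose that for every $\varepsilon > 0$ there are contractions $X_1, X_2 \in \fE$ and a unital complete contraction $\Theta : \fE \to \B(\G)$ with $\|\Theta(X_i) - U_i\| \leq \varepsilon$, $i = 1,2$. Then $\fE$ is not exact.
\end{lem}

\begin{proof}
The unital map $u : E \to \fE$ with $u(U_i) = X_i$ is contractive, and hence completely contractive. The map $\Theta u$ is within $2\varepsilon$ of the inclusion of $E$ in the completely bounded norm. So $\ex(E) \leq (1-2\varepsilon)^{-1}\ex(u(E))$ for $\varepsilon < 1/2$. If $\fE$ were exact, this would force $\ex(E) = 1$.
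\end{proof}

The next lemma is the only place where the non-invertibility of $\phi$ is used. It provides representations which are far from scalar but become almost scalar when composed with $\alpha$.

\begin{lem} \label{twodim}
Suppose that $\phi$ is not an automorphism of $\bbD^n$. Then there is a point $y \in \bbD^n$ with the following property. For every neighbourhood $\Omega$ of $y$ there are $y' \in \Omega$, a representation $\pi_0$ of $\A$ on $\bbC^2$, an orthogonal projection $p \in M_2$ and a contraction $g \in \A$ such that
\[
\pi_0(g)e_1 = e_2 \quad \text{and} \quad \pi_0(\alpha(f)) = f(y)(I-p) + f(y')p, \qquad f \in \A .
\]
\end{lem}

\begin{proof}
Let $p$ be the projection onto $\bbC(e_1 - e_2)$. Assume first that $y = \phi(x) \in \bbD^n$ for some boundary point $x$ of $\bbD^n$, say with $|x_j| = 1$. For small $t>0$ put $x' = e^{it}x$, so that $y' = \phi(x') \in \Omega$. Define $\pi_0(f) = f(x)(I-p) + f(x')p$. Choose an automorphism $m$ of the disc with $m(x_j) = 1$ and $m(x_j') = -1$, and let $g = m(z_j)$. Then $\pi_0(g) = I - 2p$ maps $e_1$ to $e_2$.

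If there is no such boundary point, then $\phi : \bbD^n \to \bbD^n$ is proper. If its derivative were everywhere invertible, $\phi$ would be a covering map, and hence an automorphism since $\bbD^n$ is simply connected. So there is $x \in \bbD^n$ at which $D\phi(x)$ is singular. Let $\mu$ be an automorphism of $\bbD^n$ with $\mu(0) = x$. Choose $v$ in the kernel of $D(\phi \circ \mu)(0)$, normalized so that $\max_i |v_i| = v_j = 1$ for some $j$. Put $\psi(t) = \mu(tv)$ and $g = z_j \circ \mu^{-1}$. Let $Ne_1 = e_2$ and $Ne_2 = 0$, and define
\[
\pi_0(f) = (f \circ \psi)(N) = f(x)I + (f \circ \psi)'(0)N .
\]
This is completely contractive because $N$ is a contraction. We have $\pi_0(g) = N$ and $\pi_0(\alpha(f)) = f(\phi(x))I$, so we may take $y' = y = \phi(x)$.
\end{proof}

\begin{thm} \label{polydisc}
Let $n \geq 2$ and let $\alpha(f) = f \circ \phi$ be an endomorphism of $A(\bbD^n)$ with $\phi(\bbD^n) \subseteq \bbD^n$, for instance an injective one. The following are equivalent.
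\begin{itemize}
\item[(a)] $\alpha$ is an automorphism of $A(\bbD^n)$.
\item[(b)] $\alpha$ satisfies the conditions of Theorem \ref{main}.
\item[(c)] $\cenv(A(\bbD^n) \scp)$ is exact.
\end{itemize}
\end{thm}

\begin{proof}
Automorphisms of $A(\bbD^n)$ are completely isometric, so (a) implies (b). The algebra $\C_{\alpha}$ is commutative, and Cuntz--Pimsner algebras over exact $\ca$-algebras are exact \cite[Theorem 7.1]{Ka}. Hence (b) implies (c).

Suppose that (a) fails. Automorphisms of $\bbD^n$ are holomorphic on a neighbourhood of $\ol{\bbD}^n$, so $\phi$ is not one of them. We verify the hypothesis of Lemma \ref{nonexact} for $\fE = \cenv(\A \scp)$.

Let $y$ be as in Lemma \ref{twodim} and let $\zeta = (\zeta_1, \dots, \zeta_n)$ be an automorphism of $\bbD^n$ with $\zeta(y) = 0$. The functions $\zeta_i$ generate $\A$. Fix $0 < \delta < 1/2$, and choose $y'$, $\pi_0$, $p$ and $g$ so that the numbers $w_i = \zeta_i(y')$ have modulus at most $\delta$. After permuting the $\zeta_i$ we may write $w_i = c_iw_1$ with $|c_i| \leq 1$ for all $i$. On $\H = \bbC^2 \otimes \G = \G \oplus \G$ put
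\[
\pi = \pi_0 \otimes I, \qquad Y_i = \pi(\alpha(\zeta_i)) = w_i (p \otimes I), \qquad U = U_1 \oplus U_2 .
\]
With $r = 1 - 2\delta$, define operators on $\H' = \H \oplus \H$ by
\[
T_1 = \begin{bmatrix} Y_1 & rI \\ 0 & 0 \end{bmatrix}, \qquad
T_2 = \begin{bmatrix} Y_2 & rU \\ 0 & Y_2 - Y_1U \end{bmatrix} .
\]
These are perturbations of the nilpotent matrices used by Parrott \cite{Par}. They are contractions, since their diagonal parts have norm at most $2\delta$, and
\[
T_1T_2 = \begin{bmatrix} Y_1Y_2 & rY_2 \\ 0 & 0 \end{bmatrix} = T_2T_1 .
\]
By And\^o's theorem \cite{Ando}, they define a completely contractive representation of $A(\bbD^2)$. Compose it with the homomorphism
\[
\A \longrightarrow A(\bbD^2), \qquad f \longmapsto f\big( \zeta^{-1}(z_1, z_2, c_3z_1, \dots, c_nz_1) \big).
\]
This gives a representation $\pi'$ of $\A$ with $\pi'(\zeta_i) = T_i$ for $i = 1,2$ and $\pi'(\zeta_i) = c_iT_1$ for $i \geq 3$. Its restriction to $\H \oplus 0$ is $\pi\alpha$.

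Form the covariant representation $(\widetilde{\pi}, V)$ of \eqref{pair}, and dilate the associated representation of $\A \scp$ to a $*$-representation $\rho$ of $\fE$. From now on $\H$ denotes the initial summand in \eqref{pair}. If the compression of a contraction preserves the norm of a vector, then the contraction and its compression agree on that vector. Hence
\begin{equation} \label{rigid}
\rho(\fV)h = Vh, \qquad \rho(g)(e_1 \otimes k) = e_2 \otimes k, \qquad h \in \H, \ k \in \G .
\end{equation}
Consider the contraction $X = \fV^*\zeta_2\zeta_1^*\fV \in \fE$. For unit vectors $h, h' \in \H$,
\[
\langle \rho(X)h, h' \rangle = \langle \rho(\zeta_1)^*Vh, \, \rho(\zeta_2)^*Vh' \rangle .
\]
The two vectors on the right have norm at most $1$. Their components in the subspace $0 \oplus \H$ of the first copy of $\H'$ are $rh$ and $rU^*h'$. So their remaining components have norm at most $(1-r^2)^{1/2}$, and
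\[
\big| \langle \rho(X)h, h' \rangle - r^2 \langle Uh, h' \rangle \big| \leq 1 - r^2 .
\]
It follows that $\| P_{\H}\rho(X)|_{\H} - U \| \leq 2(1-r^2) \leq 8\delta$.

Let $\Theta$ be the compression of $\rho$ to $e_1 \otimes \G$, and put $X_1 = X$ and $X_2 = g^*Xg$. By \eqref{rigid}, $\Theta(X_i)$ is the $i$-th diagonal entry of $P_{\H}\rho(X)|_{\H}$. Therefore $\|\Theta(X_i) - U_i\| \leq 8\delta$. Since $\delta$ is arbitrary, $\fE$ is not exact.
\end{proof}

\begin{rem}
Take $\phi(z,w) = (z, zw)$. Then $\alpha$ is a completely isometric endomorphism of $A(\bbD^2)$ which extends to a $*$-automorphism of $\mathrm{C}(\bbT^2)$. The crossed product $\mathrm{C}(\bbT^2) \times_{\alpha} \bbZ$ is nuclear, whereas $\cenv(A(\bbD^2) \scp)$ is not exact. The two algebras are therefore not isomorphic, nor even Morita equivalent. Thus the surjectivity of $\alpha$ on $\A$ cannot be dropped from \cite[Theorem 2.6]{KK}, even when all its other hypotheses are kept.
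\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler,
\textit{An abstract approach to model theory},
Surveys of Some Recent Results in Operator Theory, Vol. II, Longman, Harlow, 1988, 1--23.

\bibitem{Ando} T. And\^o,
\textit{On a pair of commutative contractions},
Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{Arv1} W. Arveson,
\textit{Analyticity in operator algebras},
Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem{Arv2} W. Arveson,
\textit{Subalgebras of $\ca$-algebras},
Acta Math. \textbf{123} (1969), 141--224.

\bibitem{DFK} K. Davidson, A. Fuller and E. Kakariadis,
\textit{Semicrossed products of operator algebras by semigroups},
Mem. Amer. Math. Soc. \textbf{247} (2017), no. 1168.

\bibitem{DKdil} K. Davidson and E. Katsoulis,
\textit{Dilation theory, commutant lifting and semicrossed products},
Doc. Math. \textbf{16} (2011), 781--868.

\bibitem{DKdisk} K. Davidson and E. Katsoulis,
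\textit{Semicrossed products of the disk algebra},
Proc. Amer. Math. Soc. \textbf{140} (2012), 3479--3484.

\bibitem{FR} N. Fowler and I. Raeburn,
\textit{The Toeplitz algebra of a Hilbert bimodule},
Indiana Univ. Math. J. \textbf{48} (1999), 155--181.

\bibitem{Ful} A. Fuller,
\textit{Nonself-adjoint semicrossed products by abelian semigroups},
Canad. J. Math. \textbf{65} (2013), 768--782.

\bibitem{HKR} A. Humeniuk, E. Katsoulis and C. Ramsey,
\textit{Crossed products and $\ca$-covers of semi-Dirichlet operator algebras},
arXiv:2309.16130.

\bibitem{Kak} E. Kakariadis,
\textit{Semicrossed products of $\ca$-algebras and their $\ca$-envelopes},
arXiv:1102.2252.

\bibitem{KK} E. Kakariadis and E. Katsoulis,
\textit{Semicrossed products of operator algebras and their $\ca$-envelopes},
J. Funct. Anal. \textbf{262} (2012), 3108--3124. Numbering as in arXiv:1008.2374.

\bibitem{KatKr} E. Katsoulis and D. Kribs,
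\textit{Tensor algebras of $\ca$-correspondences and their $\ca$-envelopes},
J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{Ka} T. Katsura,
\textit{On $\ca$-algebras associated with $\ca$-correspondences},
J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kw} B. Kwa\'sniewski,
\textit{Exel's crossed product and crossed products by completely positive maps},
arXiv:1404.4929.

\bibitem{MS} P. Muhly and B. Solel,
\textit{Tensor algebras over $\ca$-correspondences: representations, dilations, and $\ca$-envelopes},
J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{Par} S. Parrott,
\textit{Unitary dilations for commuting contractions},
Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Pas} W. Paschke,
\textit{Inner product modules over $B^*$-algebras},
Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem{Pau} V. Paulsen,
\textit{Completely Bounded Maps and Operator Algebras},
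Cambridge University Press, Cambridge, 2002.

\bibitem{Pet} J. Peters,
\textit{Semicrossed products of $\ca$-algebras},
J. Funct. Anal. \textbf{59} (1984), 498--534.

\bibitem{Pis1} G. Pisier,
\textit{Exact operator spaces},
Ast\'erisque \textbf{232} (1995), 159--186.

\bibitem{Pis2} G. Pisier,
\textit{Introduction to Operator Space Theory},
Cambridge University Press, Cambridge, 2003.

\bibitem{Sar} D. Sarason,
\textit{On spectral sets having connected complement},
Acta Sci. Math. (Szeged) \textbf{26} (1965), 289--299.

\end{thebibliography}
\end{document}
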